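# Bayesian inference with finitely wide neural networks and large data sets

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite-width corrections to Gaussian process regression are usually derived from an Edgeworth expansion of the prior, with the data set held fixed. We construct an expansion of the posterior that remains valid when the data set grows with the width $N$. For one hidden layer, any activation and any inputs, the total variation error at a test point after $m$ corrections, averaged over the data, is at most $C_m(\tau/N)^{m+1}$ once $N\geq C_m\tau(1+\log N)$. Here $\tau$ bounds the leverage of a neuron, and $C_m$ depends on $m$ alone. For the cosine network with $n$ noisy observations $\tau=O(n)$, and the rate $(n/N)^{m+1}$ is attained on a grid. On that grid the evidence is asymptotically singular to the Gaussian one for $n\ll N\ll n^{3/2}$, so the posterior is perturbative at widths where the prior is not. For bounded inputs of fixed dimension, a width $n^{o(1)}$ suffices.

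## I. Introduction

Since the work of Neal [1] and its extension to deep networks [2], Bayesian inference with a wide network has commonly been replaced by regression with a Gaussian process (GP). The leading correction at width $N$ comes from the fourth cumulant of the outputs [3,4]. Naveh et al. [5] computed its effect on the predictive mean and variance. Lu [6] wrote the first Edgeworth correction as a differential operator and obtained the whole posterior as a ratio of two corrected Gaussians. These posterior formulas come without an error bound.

Rigorous bounds are now known for a fixed set of inputs, also for deep networks. The GP approximation has total variation error of order $1/N$ [7,8]. Celli [9] proved the optimal rate $N^{-m}$ for Edgeworth expansions of every order and applied it to posteriors. Nica and Ortmann [10] obtained the rate $N^{-2}$ for the first correction. The constants in these results depend on the number $n$ of inputs and on the smallest eigenvalue of the kernel matrix. Moreover, the bound in [9] is governed by the squared Hilbert–Schmidt fluctuation of the empirical kernel, whose mean for the cosine network of [6] is at least $n^2/(2N)$. Growing data sets have been treated by statistical mechanics [11], by expansions for nearly linear activations [12], and rigorously for Gaussian inputs of high dimension [13]. These works give no remainder bounds of arbitrary order for general inputs.

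Here we leave the evidence exact and expand only the dependence of the test outputs on the data. We report three results.

1. The posterior has an explicit expansion of every order. Its small parameter is the leverage of a neuron divided by $N$, and the constants depend only on the order.
2. For the cosine network this parameter is at most of order $n/N$, which is optimal at every order. An expansion of the prior can require $N\gg n^{3/2}$, so our result could not follow from sharper total variation bounds for the prior.
3. For bounded inputs of fixed dimension, the expansion holds when $N$ is an arbitrarily small power of $n$.

We borrow the biorthogonal Appell systems of non-Gaussian analysis [14], Bergström's convolution identity [15], and the leverage function of random features [16]. The new step is a dimension-free estimate showing that the Appell polynomials of the evidence stay nearly orthogonal even when the evidence is far from Gaussian.

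Section II defines the network and its leverage, and Sec. III constructs the expansion. Section IV states the error bounds and shows that they are sharp. Section V treats unbounded leverage and bounded inputs, and Sec. VI is a discussion. The proofs are in the Appendices.

## II. Wide shallow network and its leverage

Consider the network
$$
z(\mathbf x)=\frac1{\sqrt N}\sum_{i=1}^Nw_i\,\varphi(\mathbf x;\theta_i).\tag{1}
$$
All parameters are independent, $w_i\sim\mathcal N(0,1)$, and the $\theta_i$ share an arbitrary distribution. With $\varphi_\alpha=\varphi(\mathbf x_\alpha;\theta)$, the kernel is $K_{\alpha\beta}=\mathbb E[\varphi_\alpha\varphi_\beta]$. The fourth cumulant is $V/N$, where
$$
V_{\alpha\beta\gamma\delta}=3\,\mathbb E[\varphi_\alpha\varphi_\beta\varphi_\gamma\varphi_\delta]-K_{\alpha\beta}K_{\gamma\delta}-K_{\alpha\gamma}K_{\beta\delta}-K_{\alpha\delta}K_{\beta\gamma}.\tag{2}
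$$

The cosine network [6,17] has $\varphi=\sqrt2\cos(\Omega\cdot\mathbf x/\sqrt d+\phi)$, with $\Omega\sim\mathcal N(0,I_d)$ and a uniform phase $\phi$. Put $\chi(\mathbf x)=e^{-|\mathbf x|^2/2d}$. Then $K_{\alpha\beta}=\chi(\mathbf x_\alpha-\mathbf x_\beta)$, and averaging over the phase gives
$$
V_{\alpha\beta\gamma\delta}=\sum_{3\text{ pairings}}\Big[\tfrac32\chi(\mathbf x_\alpha+\mathbf x_\beta-\mathbf x_\gamma-\mathbf x_\delta)-K_{\alpha\beta}K_{\gamma\delta}\Big].\tag{3}
$$
This corrects Eq. (3) of [6], which omits the fluctuation of $\cos[\Omega\cdot(\mathbf x_\alpha-\mathbf x_\beta)/\sqrt d]$. For instance, one neuron at two distant inputs has $\mathbb E[z_1^2z_2^2]\to\mathbb E[w^4]=3$, so $V_{1122}\to2$ rather than $1$.

Fix $p\ge1$ test inputs and $n\ge0$ training inputs. Let $(\mathbf z_*,\mathbf y)$ be the outputs at these inputs plus independent centered Gaussian noise of covariance $\Lambda$. The noise may vanish on any coordinates, provided that $\hat K=K+\Lambda$ is invertible. Let $S$ be the GP posterior covariance of $\mathbf z_*$. We use the whitened variables $(s,r)=J(\mathbf z_*,\mathbf y)$ given by
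$$
s=S^{-1/2}\big(\mathbf z_*-\hat K_{*y}\hat K_{yy}^{-1}\mathbf y\big),\qquad r=\hat K_{yy}^{-1/2}\mathbf y.\tag{4}
$$
Thus $J\hat KJ^t=I$, and the GP posterior is $\mathcal N(s|0,I)$.

Let $\boldsymbol\varphi$ be the vector of values of one neuron at all $p+n$ inputs, and put $u=J\boldsymbol\varphi$. Then $M=\mathbb E[uu^t]\preceq I$. The quantity $|u|^2$ is the leverage [16], and its mean $D=\operatorname{tr}M$ is the effective dimension. Until Sec. V we assume that, for some $\tau\ge1$,
$$
|u|^2=\boldsymbol\varphi^t\hat K^{-1}\boldsymbol\varphi\le\tau\quad\text{almost surely}.\tag{5}
$$
Take for example the cosine network with one noiseless test output and independent noise of variance $\sigma^2$ on the observations. Appendix E shows that, for all inputs and all $d$, one may take
$$
\tau=8(1+n/\sigma^2).\tag{6}
$$

## III. Edgeworth expansion around the exact evidence

### A. Joint distribution

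Put $X=uu^t-M$ and $h=1/N$. The law $q$ of $(s,r)$ is the convolution power $\mu^{*N}$ of the mixture $\mu=\mathbb E\,\mathcal N(0,h(I+X))$. Its Laplace transform is $e^{t\cdot t/2+W(t)}$, where
$$
\psi(t)=\mathbb E\,e^{h\,t\cdot Xt/2},\qquad W=h^{-1}\log\psi=\sum_{j\ge1}h^jW_j.\tag{7}
$$
Series in $h$ are formal in this section. The coefficient $W_j$ is a homogeneous polynomial of degree $2j+2$. In particular $W_1=U[t,t,t,t]/24$, where $U=J^{\otimes4}V$.

Let $P$ project onto the data coordinates. Replacing $u$ by $Pu$ defines $\mu_0$, $\psi^0(t)=\psi(Pt)$ and $W^0(t)=W(Pt)$. Our reference measure is
$$
\nu=\mu_0^{*N}=\mathcal N(s|0,I)\,ds\;q(dr),
$$
the GP posterior times the exact evidence of the finite network. A density of $q$ relative to $\nu$ is therefore also a density of the true posterior relative to the GP posterior.

### B. Appell polynomials and conditional distribution

For a polynomial $T$, the Appell polynomial of $\nu$ is
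$$
A_T(x)=T(\partial_a)\,e^{a\cdot x-a\cdot a/2-W^0(a)}\big|_{a=0},\qquad x=(s,r).\tag{8}
$$
It involves finitely many cumulants. Dropping $W^0$ gives the Hermite polynomial $H_T$. Integrating Eq. (8) shows that the signed measure $A_T\nu$ has Laplace transform $e^{t\cdot t/2+W^0(t)}\,\mathcal GT(t)$, where
$$
\mathcal GT(t)=T(\partial_a)\,e^{a\cdot t+W^0(a+t)-W^0(a)-W^0(t)}\big|_{a=0}.\tag{9}
$$
A monomial $t^{\alpha'}a^\alpha$ multiplying $e^{a\cdot t}$ acts on $T$ as $t^{\alpha'}\partial^\alpha$. Hence $\mathcal G=1+\sum_{j\ge1}h^j\mathcal G_j$, where $\mathcal G_j$ is a differential operator in the data variables. It annihilates constants and raises degrees by at most $2j$. With repeated data indices summed,
$$
\mathcal G_1=U_{ijkl}\big(\tfrac16t_it_jt_k\partial_l+\tfrac14t_it_j\partial_k\partial_l+\tfrac16t_i\partial_j\partial_k\partial_l\big).\tag{10}
$$
The terms $t^4$ and $\partial^4$ are absent. These are the only ones whose size is the full norm of $U$.

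To match the transform of $q$, we solve $\mathcal GT=e^{W-W^0}=:\sum_jh^jR_j$ order by order:
$$
T_0=1,\qquad T_j=R_j-\sum_{i=1}^j\mathcal G_iT_{j-i}.\tag{11}
$$
Thus $T_1=W_1-W_1^0$ and $T_2=W_2-W_2^0+\frac12T_1^2-\mathcal G_1T_1$. By induction, $T_j$ has degree at most $4j$, and its part of degree $4j$ is $T_1^j/j!$. We define the posterior of order $m$ by
$$
q_m(s|r)=\mathcal N(s|0,I)\sum_{j=0}^mN^{-j}A_{T_j}(s,r).\tag{12}
$$
For $j\ge1$ every monomial of $R_j$, and hence of $T_j$, contains a test variable. Its Appell polynomial then contains a nonconstant Hermite factor in $s$. Therefore $q_m(\cdot|r)$ integrates to one for every $r$.

The order zero is the GP posterior. Since $T_1$ is at most cubic in the data variables, $A_{T_1}=H_{T_1}$. For one test point, with the usual notation for Hermite polynomials,
$$
A_{T_1}=\tfrac16U_{*ijk}\,sH_{ijk}(r)+\tfrac14U_{**ij}H_2(s)H_{ij}(r)+\tfrac16U_{***i}H_3(s)r_i+\tfrac1{24}U_{****}H_4(s).\tag{13}
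$$

## IV. Bayesian regression with a growing data set

### A. Error at every order

Write $\|\lambda\|_{\rm TV}$ for the total mass of $|\lambda|$. We average the error over data drawn from the network's own evidence:
$$
\mathcal E_m=\mathbb E_r\big\|q(\cdot|r)-q_m(\cdot|r)\big\|_{\rm TV}.\tag{14}
$$
Let $\|U_*\|$ be the Hilbert–Schmidt norm of the entries of $U$ that have at least one test index. Put
$$
p_*=\min\{p,\max(1,D)\},\qquad\epsilon=\tau\sqrt{p_*}/N.\tag{15}
$$

**Main result.** *For every $m\ge0$ there are constants $c_m,C_m>0$, depending only on $m$, with the following property. If Eq. (5) holds and*
$$
N\ge C_m\tau\big(\sqrt{p_*}+\log N\big),\tag{16}
$$
*then*
$$
c_m\big(\|U_*\|/N\big)^{m+1}-C_m\epsilon^{m+2}\;\le\;\mathcal E_m\;\le\;C_m\epsilon^{m+1}.\tag{17}
$$
*The upper bound also holds when the total variation is weighted by $1+(e\cdot s)^2$, for any unit vector $e$.*

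The upper bound is proved in Appendix B and the lower bound in Appendix C. For one test point $\epsilon=\tau/N$. For $n=0$, Eq. (12) is the ordinary Edgeworth expansion of the prior at $p$ inputs, so Eq. (17) covers that case too.

The weighted bound controls the predictive moments. With $p=m=1$,
$$
\mathbb E_r\Big|\mathbb E[s|r]-\frac{U_{*ijk}H_{ijk}(r)}{6N}\Big|+\mathbb E_r\Big|\mathbb E[s^2|r]-1-\frac{U_{**ij}H_{ij}(r)}{2N}\Big|\le C\frac{\tau^2}{N^2}.\tag{18}
$$
These corrections are the ones found formally in [5]. Equation (18) supplies their remainder, with an absolute constant and in units of the GP posterior standard deviation.

### B. An example: equally spaced inputs

Take the cosine network at the $\ell=n+p$ inputs $\mathbf x_j=2j\sqrt d\,\mathbf e_1$, $1\le j\le\ell$, any $p$ of which are test inputs. Let $\Lambda$ be diagonal with entries in $[0,\sigma^2]$. In this subsection constants may depend on $\sigma$, and $\ell$ exceeds a constant. Appendix D shows that one may take $\tau=3\ell$ and that
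$$
\|U_*\|\ge c\,\ell\sqrt p.\tag{19}
$$
The two sides of Eq. (17) then match. For $N\ge C\ell(\sqrt p+\log N)$,
$$
\mathcal E_m\asymp\big(\ell\sqrt p/N\big)^{m+1}.\tag{20}
$$
The exact small parameter is thus $n/N$ for prediction at one point, and $\ell^{3/2}/N$ for the prior at all $\ell$ points.

Between these scales the evidence is not even approximately Gaussian. Put $\kappa^2=(\|U\|^2-\|U_*\|^2)/(24N^2)$, and let $H(r)=H_{W_1^0}$ be the polynomial in the first Edgeworth correction to the evidence. For any network with $N\ge C\tau$, Appendix C gives
$$
\mathbb P_{\rm GP}\big(H/N>\kappa^2/2\big)\le4/\kappa^2,\qquad\mathbb P_q\big(H/N>\kappa^2/2\big)\ge1-8/\kappa^2.\tag{21}
$$
On the grid with $p=1$ we have $\kappa\ge cn^{3/2}/N$ (Appendix D). For $n\log n\ll N\ll n^{3/2}$, the two evidences are therefore asymptotically singular, while every order of Eq. (12) is accurate.

In our notation the posterior of [6] is
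$$
\mathcal N(s|0,I)\Big[1+\frac{A_{T_1}/N}{1+H/N}\Big].\tag{22}
$$
For fixed data it agrees with $q_1$ to first order. In the range above, its denominator diverges in probability by Eq. (21). It then keeps only a vanishing fraction of the true first correction.

## V. Unbounded leverage and bounded inputs

Rare neurons can make the supremum in Eq. (5) large or infinite. Take $p=1$, choose any $\tau\ge1$ satisfying Eq. (16), and build $q_m$ from $u\mathbf 1\{|u|^2\le\tau\}$ in place of $u$. The order zero is still the GP posterior. For every $a\ge1$, Appendix E shows that
$$
\bar{\mathcal E}_m:=\mathbb E_r\min\big\{1,\|q(\cdot|r)-q_m(\cdot|r)\|_{\rm TV}\big\}\le C_m\Big[(\tau/N)^{m+1}+N\tau^{-a}\,\mathbb E|u|^{2a}\Big].\tag{23}
$$
This applies, for example, to ReLU units with Gaussian weights.

Return to the setting of Eq. (6), with all inputs in the ball $|\mathbf x|\le B\sqrt d$. Fix $d$, $B$ and $\sigma$, and let $n\to\infty$. Let $k_n\sim\log n/\log\log n$ be the least integer $k$ with $k!\ge(1+n/\sigma^2)B^{2k}$. Appendix E also proves
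$$
\mathbb E|u|^{2a}\le C\varrho^{-ak_n}\qquad\text{for }a>1,\quad0<\varrho<1/(2a-1),\tag{24}
$$
where $C$ depends only on $a,\varrho,d,B$. Two conclusions follow for any fixed $0<\eta<1$, uniformly over the positions of the inputs.

First, *the GP posterior is asymptotically exact, $\bar{\mathcal E}_0\to0$, whenever $N\ge n^{(2+\eta)/\log\log n}$.* Indeed, $a\log(2a-1)/(a-1)\to2$ as $a\downarrow1$. We can therefore fix $a$ and $\varrho$ with $a\log(1/\varrho)<(2+\eta/2)(a-1)$. With $\tau=N/\log^2N$, both terms of Eq. (23) tend to zero.

Second, *if $\log N/k_n\to\infty$, the choice $\tau=N^\eta$ gives $\bar{\mathcal E}_m=O(N^{-(1-\eta)(m+1)})$ for every $m$.* Here we take $a=(m+3)/\eta$ and $\varrho=1/(2a)$, which makes the last term of Eq. (23) at most $N^{-m-2+o(1)}$. This covers every width that is a positive power of $n$.

## VI. Discussion

The evidence depends on all entries of the fourth cumulant, whose norm can be as large as $\tau\sqrt D$. A prediction depends on the cumulant only through contractions that leave some indices free, and these have operator norm $O(\tau)$. The cancellation of the remaining terms is familiar in formal perturbation theory as the linked-cluster theorem. Equation (17) gives it a remainder bound that does not deteriorate with the number of observations at fixed leverage.

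Like any Edgeworth approximation, $q_m$ can be negative. Taking its positive part and normalizing does not increase the total variation error.

The result has limitations. It concerns one hidden layer with Gaussian output weights, whereas the fixed-$n$ results [7–10] also cover deep networks. It averages over data generated by the model and makes no claim about arbitrary labels. We have not shown that the logarithm in Eq. (16), or the constant $2$ in Sec. V, is necessary.

## Appendix A: Dimension-free estimates

Appendices A–C use only $|u|^2\le\tau$ and $M\preceq I$. There the constants $c,C$ depend only on the orders $m,k,j$ and the radius $\rho$ in use. Put $\beta=\tau\sqrt{p_*}$, and note that $D\le\tau$.

**Norms.** For $f=\sum_\alpha\hat f_\alpha t^\alpha$ and $\rho\ge1$ we use the Fock norm [18]
$$
\|f\|_\rho^2=\sum_\alpha\rho^{2|\alpha|}\alpha!\,|\hat f_\alpha|^2=\mathbb E|f(\rho\zeta)|^2,\tag{A1}
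$$
where $\zeta$ is a standard complex Gaussian vector. We omit the subscript when $\rho=1$. Constant tensors carry the Hilbert–Schmidt norm. A symmetric tensor $Z$ of order $l$ satisfies $\|Z[t,\dots,t]\|^2=l!\,\|Z\|^2$.

For a tensor-valued function $F$, put $\|F\|_\rho=\sup_{\|Z\|=1}\|\langle Z,F\rangle\|_\rho$. Then
$$
\|F_1\otimes\cdots\otimes F_k\|_\rho\le\prod_i\|F_i\|_{\rho\sqrt k}.\tag{A2}
$$
To see this, view each $F_i$ as an operator from tensors to functions. The function $F_1(t^1)\otimes\cdots\otimes F_k(t^k)$ of $k$ separate variables is the tensor product of these operators, so its norm is the product of their norms. Restriction to $t^1=\dots=t^k=t/\sqrt k$ cannot increase the norm, because after an orthogonal change of variables it only deletes monomials. Rescaling $t$ gives Eq. (A2).

**Moment tensors.** A *flattening* of a tensor is the matrix obtained by dividing its slots into two nonempty groups. For a unit tensor $Z$ of order $i\ge1$,
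$$
\mathbb E\langle Z,u^{\otimes i}\rangle^2\le\tau^{i-1}\,\mathbb E\|Z[u,\cdot]\|^2\le\tau^{i-1},
$$
because $M\preceq I$. By Cauchy–Schwarz, every flattening of $\mathbb Eu^{\otimes2j}$ has operator norm at most $\tau^{j-1}$. With an independent copy $\tilde u$, we also have
$$
\|\mathbb Eu^{\otimes2j}\|^2=\mathbb E(u\cdot\tilde u)^{2j}\le\tau^{2j-2}\operatorname{tr}M^2\le\tau^{2j-2}D\le\tau^{2j-1}.
$$

Let $Z_l$ be the symmetrization of $\mathbb EX^{\otimes l}$, for $l\ge2$. Expanding $X=uu^t-M$ gives $2^l$ terms, one of which is $\mathbb Eu^{\otimes2l}$. Every other term is a product of at least two factors $\mathbb Eu^{\otimes2j}$ whose indices $j$ sum to $l$. Its Hilbert–Schmidt norm is therefore at most $\tau^{l-1}$. For every flattening, it follows that
$$
\|Z_l\|_{\rm op}\le2^l\tau^{l-1},\qquad\|Z_l\|\le2^l\tau^{l-1}\sqrt{\max(1,D)},\qquad\|Z_l-P^{\otimes2l}Z_l\|\le2^l\tau^{l-1}\sqrt{2lp_*}.\tag{A3}
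$$
For the last bound, cover the entries with a test index by the $2lp$ slices that fix one test index in one slot. Each slice has norm at most $2^l\tau^{l-1}$ by the first bound. If $p_*<p$, use the second bound instead. The first two bounds hold equally for $Pu$.

**Generating functions.** We now let $h$ be complex. We have
$$
\psi=1+\sum_{l\ge2}\frac{h^l}{2^ll!}Z_l[t,\dots,t],\qquad\sqrt{(2l)!}\le2^ll!.
$$
The $l$-th term has norm at most $(\rho^2|h|)^l\|Z_l\|$. For $1\le j<2l$, its $j$-th derivative has norm at most $(2l)^j(\rho^2|h|)^l\|Z_l\|_{\rm op}$. For $j=2l$ that derivative is constant. Summing over $l$ gives, for $|h|\le c/\tau$ and $j\ge1$,
$$
\begin{aligned}
\|\psi-\psi^0\|_\rho&\le C|h|^2\beta,\\
\|\nabla^j\psi^0-\nabla^j\psi^0(0)\|_\rho&\le C|h|^2\tau\le C|h|,\\
\|\psi^0-1\|_\rho+\|\nabla^j\psi^0(0)\|+\|\nabla^j\psi^0\|_\rho&\le C|h|^2\tau^{3/2}\le C|h|^{1/2}.
\end{aligned}\tag{A4}
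$$
The series converge uniformly in norm, so these functions are holomorphic in $h$.

**The operator $\mathcal G$.** Fix $k$ and put $\mathcal H=(\psi^0)^k\mathcal G$. We claim that, for $\deg T\le k$, the function $\mathcal HT$ is holomorphic in $|h|\le c/\tau$ and
$$
\|\mathcal HT\|_\rho\le C\|T\|.\tag{A5}
$$
It suffices to take $T=Z[t,\dots,t]$ of degree $l\le k$. Faà di Bruno's formula applied to Eq. (9) gives a sum over the partitions $\pi$ of the $l$ slots:
$$
\mathcal GT=\sum_\pi\Big\langle Z,\bigotimes_{I\in\pi}Q^{(|I|)}\Big\rangle,\qquad Q^{(j)}=\delta_{j1}t+h^{-1}\big[\nabla^j\log\psi^0(t)-\nabla^j\log\psi^0(0)\big].
$$
Apply the same formula to the logarithm. After multiplication by $(\psi^0)^j$, the bracket equals $\nabla^j\psi^0-\nabla^j\psi^0(0)$ plus a bounded number of products. Each product has at least two factors from the last line of Eq. (A4). By Eqs. (A2) and (A4), the total has norm at most $C|h|$.

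The function $t\mapsto t$ has norm $\rho$. Hence $\|(\psi^0)^jQ^{(j)}\|_\rho\le C$, and the singularity at $h=0$ is removable. One more application of Eq. (A2) proves Eq. (A5).

**Near orthogonality.** Let $T$ be real with $\deg T\le k$. Equations (8) and (9) give
$$
\int A_T^2\,d\nu=T(\partial_t)\mathcal GT|_{t=0}=\langle T,\mathcal GT\rangle
$$
in the Fock inner product. Only terms of degree at most $k$ in $\mathcal GT$ contribute. To that degree, $\mathcal GT$ equals $\sum_{i\le k}\binom{-k}{i}(\psi^0-1)^i\,\mathcal HT$. Thus $\langle T,\mathcal GT\rangle$ is holomorphic and bounded by $C\|T\|^2$ on $|h|\le c/\tau$, and it equals $\|T\|^2$ at $h=0$. For $N\ge C\tau$, the Schwarz lemma yields
$$
\Big|\int A_T^2\,d\nu-\|T\|^2\Big|\le C\frac\tau N\|T\|^2.\tag{A6}
$$

## Appendix B: Proof of the upper bound in Eq. (17)

Write $\gamma_\Sigma=\mathcal N(0,\Sigma)$, $g(x)=1+(e\cdot s)^2$ and $|\lambda|(g)=\int g\,d|\lambda|$. Since $g\ge1$, it is enough to prove the weighted bound. All signed measures below have absolutely convergent Laplace transforms, which determine them.

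**Step 1: smoothing by the other neurons.** Let $\lambda$ be a signed measure with transform $f(t)e^{k\,t\cdot t/2N}$. Let $\pi$ be a convolution of $N-k$ factors, each equal to $\mu$ or $\mu_0$. Given the hidden parameters of these factors, $\lambda*\pi$ has transform $f(t)e^{t\cdot\Sigma t/2}$. Here $\Sigma=I+N^{-1}\sum_iX_i$, and the $X_i$ are independent copies of $X$ or of $PXP$.

We use the following Bernstein inequality [19]. Let $Y_i$ be independent centered symmetric matrices with $Y_i\preceq bI$ and $\sum\mathbb EY_i^2\preceq\mathsf V$, and put $v=\|\mathsf V\|_{\rm op}$. For $x\ge\sqrt v+b/3$,
$$
\mathbb P\Big(\lambda_{\max}\Big(\sum Y_i\Big)\ge x\Big)\le\frac{4\operatorname{tr}\mathsf V}{v}\exp\Big(-\frac{x^2/2}{v+bx/3}\Big).
$$
Take $Y_i=-X_i/N$ and $b=1/N$. Since $\mathbb EX^2\preceq\tau M$, and likewise for $PXP$, the variance is at most $(\tau/N)\bar M$ for some $\bar M\preceq I$ with $\operatorname{tr}\bar M\le\tau$. Raising the top eigenvalue of $\bar M$ to $1$ gives $v=\tau/N$ and $\operatorname{tr}\mathsf V/v\le2\tau$. With $x=1/2$ and $N\ge16\tau$,
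$$
\mathbb P(\Sigma\not\succeq I/2)\le\delta:=8\tau e^{-N/(10\tau)}.\tag{B1}
$$

Suppose that $\Sigma\succeq I/2$. The conditional measure then has a density $F_\Sigma$ relative to $\gamma_\Sigma$. In the coordinates $\Sigma^{-1/2}x$, its Hermite coefficients are the Taylor coefficients of $f(\Sigma^{-1/2}t)$. Gaussian hypercontractivity [18] states that $\|F\|_{L^4}^2\le\sum_l3^l\|F^{(l)}\|_{L^2}^2$, where $F^{(l)}$ is the Hermite component of degree $l$. Hence
$$
\|F_\Sigma\|_{L^4(\gamma_\Sigma)}\le\|f\|_{\sqrt6}\le\|f\|_3.\tag{B2}
$$
Also $\|g\|_{L^2(\gamma_\Sigma)}\le1+\sqrt3\,e\cdot\Sigma e$, whose mean is below $3$. On the complementary event we use $g(x+x')\le2g(x)g(x')$ and $\Sigma\preceq(1+\tau)I$. Together these give
$$
|\lambda*\pi|(g)\le3\|f\|_3+6\tau\delta\,|\lambda|(g).\tag{B3}
$$

**Step 2: a polynomial involves few neurons.** Let $\xi_1,\dots,\xi_N$ be independent with law $\mu_0$, let $Y=\sum\xi_i$, and let $\deg T\le k$. Then $A_T(Y)$ is a symmetric sum of functions of at most $k$ of the $\xi_i$. Its Hoeffding decomposition [20] is therefore an orthogonal sum $\sum_{|I|\le k}\omega_{|I|}(\xi_I)$. Put $\omega=\sum_{j\le k}\binom Nj\omega_j(\xi_1,\dots,\xi_j)$. Exchangeability and orthogonality give
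$$
\mathbb E[\omega|Y]=A_T(Y),\qquad\mathbb E\omega^2\le N^k\int A_T^2\,d\nu.\tag{B4}
$$
Consequently $A_T\nu=\lambda_T*\mu_0^{*(N-k)}$, where $\lambda_T(\cdot)=\mathbb E[\omega\mathbf 1\{\xi_1+\dots+\xi_k\in\cdot\}]$. Dividing transforms shows that $\lambda_T$ has transform $\mathcal HT(t)\,e^{k\,t\cdot t/2N}$. By Cauchy–Schwarz and Eq. (A6), $|\lambda_T|(g)\le CN^{k/2}\|T\|$.

**Step 3: expansion in the neurons.** Bergström's identity [15] reads
$$
\mu^{*N}=\sum_{j=0}^m\binom Nj(\mu-\mu_0)^{*j}*\mu_0^{*(N-j)}+(\mu-\mu_0)^{*(m+1)}*\sum_{l=0}^{N-m-1}\binom{N-1-l}m\mu^{*l}*\mu_0^{*(N-m-1-l)}.\tag{B5}
$$
The weights in the last sum add up to $\binom N{m+1}$. Apply Eq. (B3) with $\lambda=(\mu-\mu_0)^{*(m+1)}$ and $f=(\psi-\psi^0)^{m+1}$. Here $|\lambda|(g)\le C$, and Eqs. (A2) and (A4) give $\|f\|_3\le C(\beta/N^2)^{m+1}$. The last term of Eq. (B5) thus has weighted mass at most $C\epsilon^{m+1}+C\tau\delta N^{m+1}$.

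**Step 4: comparison with Eq. (12).** Take $k=4m$. For complex $h$ put
$$
T=\sum_{j\le m}h^jT_j,\qquad\Phi=\sum_{j\le m}\binom{1/h}j(\psi-\psi^0)^j(\psi^0)^{k-j},\qquad f=\Phi-\mathcal HT.
$$
For $|h|\le1$ we have $|\binom{1/h}j|\le|h|^{-j}$. By Eq. (A4), $\Phi$ is therefore holomorphic with $\|\Phi\|_3\le C$ on $|h|\le c/\beta$.

In the binomial series of $e^{W-W^0}=[1+(\psi-\psi^0)/\psi^0]^{1/h}$, the $j$-th term is $O(h^j)$. Hence $\Phi=(\psi^0)^ke^{W-W^0}+O(h^{m+1})$. By Eq. (11), the Taylor coefficients of $f$ in $h$ vanish through order $m$. With subscripts denoting these coefficients, this says
$$
T_j=\Phi_j-\sum_{i=1}^j\mathcal H_iT_{j-i}\qquad(j\le m).
$$
Cauchy's estimates and Eq. (A5) give $\|\Phi_j\|\le C\beta^j$ and $\|\mathcal H_iT_{j-i}\|\le C\tau^i\|T_{j-i}\|$. By induction,
$$
\|T_j\|\le C\beta^j.\tag{B6}
$$
It follows that $\|f\|_3\le C$ on $|h|\le c/\beta$. Since $f$ has a zero of order $m+1$, the Schwarz lemma gives $\|f\|_3\le C\epsilon^{m+1}$ at $h=1/N$.

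At $h=1/N$, the first sum in Eq. (B5) minus $A_T\nu$ equals $\lambda*\mu_0^{*(N-k)}$, where
$$
\lambda=\sum_{j\le m}\binom Nj(\mu-\mu_0)^{*j}*\mu_0^{*(k-j)}-\lambda_T.
$$
This measure has transform $f(t)e^{k\,t\cdot t/2N}$, and $|\lambda|(g)\le CN^{2m}$. Equation (B3) and Step 3 now give
$$
|q-A_T\nu|(g)\le C\epsilon^{m+1}+CN^{2m+3}e^{-N/(10\tau)}.
$$
Under Eq. (16) the last term is at most $CN^{-m-1}\le C\epsilon^{m+1}$. Finally,
$$
q-A_T\nu=\big[q(ds|r)-q_m(s|r)\,ds\big]\,q(dr),
$$
so the left side of the preceding inequality is the weighted version of $\mathcal E_m$. ∎

## Appendix C: Proofs of the lower bound in Eq. (17) and of Eq. (21)

We first show that, for real $T$ of degree at most $k$ and $N\ge C\tau(1+\log N)$,
$$
\|A_T\|_{L^1(\nu)}\ge c\|T\|.\tag{C1}
$$
Write $A=A_T$. By Eq. (B4), $\|A\|_{L^2(\nu)}^2=\mathbb E[\omega A(Y)]$. Let $\Sigma$ be the matrix of Step 1 for the last $N-k$ summands. It is independent of $\omega$. By Cauchy–Schwarz, the event $\Sigma\not\succeq I/2$ therefore contributes at most $N^{k/2}\sqrt\delta\,\|A\|_{L^2(\nu)}^2$, which is at most half the total.

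Given $\Sigma\succeq I/2$, Hölder's inequality and Eqs. (B2) and (A5) bound the conditional contribution by $C\|T\|\,\|A\|_{L^{4/3}(\gamma_\Sigma)}$. Let $\Sigma'$ be the conditional covariance of $Y$ given all $N$ hidden parameters, so that $\mathbb E\gamma_{\Sigma'}=\nu$. The difference $\Sigma'-\Sigma$ has trace norm at most $2k\tau/N$. The eigenvalues $1+\eta_i$ of $\Sigma'^{-1}\Sigma$ thus satisfy $\sum|\eta_i|\le C\tau/N$, and
$$
\int\Big(\frac{d\gamma_\Sigma}{d\gamma_{\Sigma'}}\Big)^9d\gamma_{\Sigma'}=\prod_i(1+\eta_i)^{-4}(1-8\eta_i)^{-1/2}\le2.
$$
By Hölder's inequality, $\|A\|_{L^{4/3}(\gamma_\Sigma)}\le2\|A\|_{L^{3/2}(\gamma_{\Sigma'})}$. Averaging and interpolating, we obtain
$$
\|A\|_{L^2(\nu)}^2\le C\|T\|\,\|A\|_{L^{3/2}(\nu)}\le C\|T\|\,\|A\|_{L^1(\nu)}^{1/3}\|A\|_{L^2(\nu)}^{2/3}.
$$
Together with Eq. (A6), this proves Eq. (C1).

The triangle inequality and the upper bound at order $m+1$ give
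$$
\mathcal E_m\ge N^{-m-1}\|A_{T_{m+1}}\|_{L^1(\nu)}-\mathcal E_{m+1}\ge cN^{-m-1}\|T_{m+1}\|-C\epsilon^{m+2}.
$$
Keep only the part of $T_{m+1}$ of degree $4m+4$, and apply Jensen's inequality in Eq. (A1). This gives
$$
(m+1)!\,\|T_{m+1}\|\ge\|T_1^{m+1}\|\ge\|T_1\|^{m+1}.
$$
Since $\|T_1\|^2=\|U_*\|^2/24$, the lower bound follows.

For Eq. (21), take $T=W_1^0$, so that $\|T\|=N\kappa$. Equation (8) gives $H=A_T+\|T\|^2/N$, and $\int A_T\,d\nu=T(0)=0$. Under the network's evidence, $H/N$ thus has mean $\kappa^2$, and its variance is at most $2\kappa^2$ by Eq. (A6). Under the GP it has mean $0$ and variance $\kappa^2$. Chebyshev's inequality gives both bounds. ∎

## Appendix D: Proof of Eq. (19)

On the grid $K_{ij}=\chi_{i-j}$, where $\chi_a=e^{-2a^2}$ and $\sum_{a\ne0}\chi_a<0.3$. Diagonal dominance gives
$$
0.7I\preceq K\preceq\hat K\preceq(1.3+\sigma^2)I.
$$
It also shows that each column of $\hat K^{-1}$ has $\ell^1$ norm at most $1/0.7$. In particular $|u|^2\le2\ell/0.7\le3\ell$.

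The test rows of $J$ are $S^{1/2}$ times the test rows of $\hat K^{-1}$. The singular values of $S$ and $J$ are bounded below. Therefore
$$
\|U_*\|^2\ge c\sum_b\|V[b,\cdot,\cdot,\cdot]\|^2,
$$
where $b$ runs over the $p$ test columns of $\hat K^{-1}$.

Fix $b$, and put $F(a)=\sum_jb_j\chi_{a-j}$ for $a\in\mathbb Z$. Then $\sum_a|F(a)|\le2$ and $\sum_{a=1}^\ell F(a)^2=|Kb|^2\ge c$. By Eq. (3), the $(i,j,k)$ entry of $V[b,\cdot,\cdot,\cdot]$ is
$$
\tfrac32\big[F(i+j-k)+F(i+k-j)+F(j+k-i)\big]-\big[F(i)\chi_{j-k}+F(j)\chi_{i-k}+F(k)\chi_{i-j}\big].
$$
For $1\le a\le\ell$, the equation $i+j-k=a$ has $\ell^2-\binom a2-\binom{\ell-a+1}2\ge\ell^2/2$ solutions in $\{1,\dots,\ell\}^3$. Each of the first three tensors thus has squared norm at least $c\ell^2$.

Prescribing two of the three arguments of $F$ in the first bracket leaves at most $\ell$ triples. The pairwise inner products of those three tensors are therefore at most $4\ell$ in absolute value. The last three tensors have squared norm $O(\ell)$. Hence $\|V[b,\cdot,\cdot,\cdot]\|\ge c\ell$ for large $\ell$, which proves Eq. (19).

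The full norm $\|U\|$ does not depend on the choice of whitening, so the case $p=\ell$ gives $\|U\|\ge c\ell^{3/2}$. For $p=1$, Eq. (B6) gives $\|U_*\|\le C\ell$. Thus $\kappa\ge cn^{3/2}/N$. ∎

## Appendix E: Proofs of Eqs. (6), (23) and (24)

**Equation (6).** Put $\Gamma=1+n/\sigma^2$. Since $K_{\alpha\alpha}=1$, the GP outputs can be written as inner products of one standard Gaussian vector with unit vectors. The posterior precision of that vector is at most $\Gamma I$, so $S\ge1/\Gamma$.

For $b=(b_*,b_y)$, the variance $b\cdot\hat Kb$ is at least $Sb_*^2$ and at least $\sigma^2|b_y|^2$. Hence
$$
\Big(\sum_\alpha|b_\alpha|\Big)^2\le4\Gamma\,b\cdot\hat Kb.\tag{E1}
$$
Now $|u|^2=\sup_b(b\cdot\boldsymbol\varphi)^2/(b\cdot\hat Kb)$ and $\varphi_\alpha^2\le2$. This gives $|u|^2\le8\Gamma$.

**Equation (23).** Let primes denote quantities built from $u'=u\mathbf 1\{|u|^2\le\tau\}$. We have $M'\preceq M\preceq I$, so Eq. (17) applies to $q'=\mathbb E\gamma_{\Sigma'}$, where $\Sigma'=I+N^{-1}\sum_{i\le N}X_i'$.

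Put $\Delta=N\tau^{-a}\mathbb E|u|^{2a}$. We may assume $\Delta\le1/4$, since otherwise the claim is trivial. Markov's inequality and $\tau\le N$ give
$$
N\,\mathbb P(|u|^2>\tau)\le\Delta,\qquad\operatorname{tr}(M-M')\le\Delta.
$$
Use the same hidden parameters for $q=\mathbb E\gamma_\Sigma$ and for $q'$. Outside an event of probability $\Delta+\delta$, no neuron is truncated and $\Sigma'\succeq I/2$. There $\Sigma=\Sigma'-(M-M')$, so the eigenvalues $1+\eta_i$ of $\Sigma'^{-1}\Sigma$ satisfy $\sum|\eta_i|\le2\Delta$. The relative entropy of the two Gaussians is
$$
\tfrac12\sum_i\big[\eta_i-\log(1+\eta_i)\big]\le2\Delta^2.
$$
Pinsker's inequality then gives $\|q-q'\|_{\rm TV}\le4\Delta+2\delta$.

Replacing $q(\cdot|r)$ by $q'(\cdot|r)$ changes $\bar{\mathcal E}_m$ by at most $2\|q-q'\|_{\rm TV}$. Replacing the law of $r$ changes it by at most $\|q-q'\|_{\rm TV}$. Since $\delta\le C(\tau/N)^{m+1}$ under Eq. (16), Eq. (23) follows.

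**Equation (24).** Put $\bar x=\mathbf x/\sqrt d$. For a multi-index $\alpha$, let $e_\alpha$ be the vector of values of $e^{-|\bar x|^2/2}\bar x^\alpha/\sqrt{\alpha!}$ at the inputs. Let $\bar H_\alpha$ be the orthonormal Hermite polynomials. Then
$$
K=\sum_\alpha e_\alpha e_\alpha^t,\qquad e^{i\Omega\cdot\bar x}=\sum_\alpha i^{|\alpha|}\bar H_\alpha(\Omega)\,e_\alpha(\bar x).
$$
For $0<\varrho<1$, Mehler's formula [18] gives
$$
\mathcal M:=\sum_\alpha\varrho^{|\alpha|}\bar H_\alpha(\Omega)^2=(1-\varrho^2)^{-d/2}e^{\varrho|\Omega|^2/(1+\varrho)}.
$$
By Cauchy–Schwarz,
$$
(b\cdot\boldsymbol\varphi)^2\le2\mathcal M\sum_\alpha\varrho^{-|\alpha|}(b\cdot e_\alpha)^2.
$$
The terms with $|\alpha|<k_n$ sum to at most $\varrho^{-k_n}b\cdot Kb$. By the triangle inequality, Eq. (E1) and the definition of $k_n$, the other terms sum to at most
$$
4\Gamma\,b\cdot\hat Kb\sum_{j\ge k_n}\frac{(B^2/\varrho)^j}{j!}\le4e^{B^2/\varrho}\varrho^{-k_n}\,b\cdot\hat Kb.
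$$
Hence $|u|^2\le2(1+4e^{B^2/\varrho})\varrho^{-k_n}\mathcal M$. Finally, $\mathbb E\mathcal M^a$ is finite when $a\varrho/(1+\varrho)<1/2$, which is the condition $\varrho<1/(2a-1)$. ∎
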